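\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}

\numberwithin{equation}{section}

\begin{document}
\title[The sample size in importance sampling from one identity]{The sample size in importance sampling\\ from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Diaconis proved that importance sampling from $\mu$, with target $\nu$, starts to work at about $\exp(D(\nu\|\mu))$ samples whenever the log-likelihood ratio is concentrated. This note derives both halves of their theorem, with the original constants, from a one-line formula for the expected product of the estimate and a symmetric statistic. Taking the statistic to be the centered sign of the error gives sufficiency. Taking it to be the reciprocal of the average weight gives necessity. The estimate is never truncated or split into pieces. For nonatomic $\mu$, the same argument determines the worst-case mean error to within a factor of $4/3$.
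\end{abstract}

\maketitle

\section{Theory}\label{theory}
Fix a measurable space $\mx$, a sampling distribution $\mu$ on it, and a target distribution $\nu$ having a density $\rho:\mx\to[0,\infty)$ with respect to $\mu$. Throughout, $X_1,\ldots,X_n$ are independent draws from $\mu$, $Y$ is a draw from $\nu$, and $\|f\|$ denotes the norm of a function $f\in L^2(\nu)$. Importance sampling approximates the first of the two quantities
\[
I(f):=\int f\,d\nu\,,\qquad I_n(f):=\frac1n\sum_{i=1}^n f(X_i)\rho(X_i)
\]
by the second, which is unbiased. The main theorem of Chatterjee and Diaconis \cite[Theorem 1.1]{cd} locates the value of $n$ at which the approximation becomes reliable, in terms of the Kullback--Leibler divergence
\[
L:=D(\nu\|\mu)=\ee(\log\rho(Y))\,.
\]
The purpose of this note is to give a simpler proof of it. Statements and earlier work are in this section, and the proofs are in Section \ref{proofs}.

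\begin{thm}[Chatterjee and Diaconis]\label{main}
Let $t\ge0$. When $n=e^{L+t}$, every $f\in L^2(\nu)$ satisfies
\[
\ee|I_n(f)-I(f)|\le\|f\|\bigl(e^{-t/4}+2\sqrt{\pp(\log\rho(Y)>L+t/2)}\bigr)\,.
\]
When $n=e^{L-t}$, the estimate of the constant function $1$ satisfies, for every $\delta\in(0,1)$,
\[
\pp(I_n(1)\ge1-\delta)\le e^{-t/2}+\frac{\pp(\log\rho(Y)\le L-t/2)}{1-\delta}\,.
\]
\end{thm}

What will actually be shown is that for all $n$ and all $a,c>0$,
\begin{align}
\ee|I_n(f)-I(f)|&\le\|f\|\sqrt{\frac an+4\,\nu(\rho>a)}\,,\label{upper}\\
\pp(I_n(1)\ge c)&\le\frac na+\frac{\nu(\rho\le a)}{c}\,.\label{lower}
\end{align}
The theorem is the case $a=e^{L\pm t/2}$, $c=1-\delta$, weakened by $\sqrt{x+y}\le\sqrt x+\sqrt y$.

The proof in \cite{cd} is already short, so it is worth saying exactly what is saved. For sufficiency, it introduces a truncated copy of $f$, breaks the error into three terms, and bounds each term by a separate use of the Cauchy--Schwarz inequality. For necessity, it starts afresh, splits the event according to the largest weight, and applies a union bound and two Markov inequalities.

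Here both quantities of interest are written \emph{exactly} as integrals against $\nu$, by the same formula \eqref{key}. Sufficiency then takes one Cauchy--Schwarz inequality and Bessel's inequality. Necessity takes only the fact that a sum of nonnegative numbers is at least its first term. The threshold $a$ has no part in any construction. It appears in the last line of each half, in a pointwise bound on the integrand.

The other two principal results of \cite{cd} are consequences of Theorem \ref{main}. Their result on a rare event $A$ \cite[Theorem 1.3]{cd} is, as they observe, Theorem \ref{main} for the target $\nu(\,\cdot\mid A)$ and $f\equiv1$. Their result on the self-normalized estimate $J_n(f):=I_n(f)/I_n(1)$ \cite[Theorem 1.2]{cd} is the following corollary, which they state with $2\ep$ in place of the final $\ep$. If all the weights vanish, set $J_n(f):=f(X_1)$.

\begin{cor}\label{self}
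Let $t\ge0$. Suppose that $n=e^{L+t}$, that $0<\|f\|<\infty$, and that the number $\ep>0$ defined by $\ep^2=e^{-t/4}+2\sqrt{\pp(\log\rho(Y)>L+t/2)}$ is less than $1$. Then
\[
\pp\biggl(|J_n(f)-I(f)|\ge\frac{2\|f\|\ep}{1-\ep}\biggr)\le\ep\,.
\]
If instead $n=e^{L-t}$ and $f$ is the indicator of $\{\log\rho\le L-t/2\}$, then $\pp(J_n(f)\ne1)\le e^{-t/2}$, although $I(f)=\pp(\log\rho(Y)\le L-t/2)$.
\end{cor}

The proof of \eqref{upper} also has a statistical meaning. It converts the sign of the error into a randomized test of $\mu$ against $\nu$, based on one observation, whose level is at most $1/(4n)$. A large error forces this test to have large power. The next proposition shows that little is lost in the conversion. It is a by-product, and is not needed for Theorem \ref{main}.

\begin{prop}\label{sharp}
Suppose that $\mu$ has no atoms, and let $\pi_n$ be the supremum of $\nu(B)$ over measurable sets with $\mu(B)\le1/(4n)$. Then
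\[
\frac32\sqrt{\pi_n}\le\sup_{\|f\|\le1}\ee|I_n(f)-I(f)|\le2\sqrt{\pi_n}\,.
\]
\end{prop}

\begin{ex}[The constants]
Neither coefficient under the root in \eqref{upper} can be lowered. If $\mu=\nu$ is uniform on $\{-1,1\}$, $f(x)=x$ and $n=a=1$, then $\nu(\rho>a)=0$ and both sides equal $1$. If $\nu$ is $\mu$ conditioned on a set of probability $\eta$, $f\equiv1$ and $n=1$, then the left side is $2(1-\eta)$, and the right side tends to $2$ as $a\to0$. Here $\eta$ may be arbitrarily small.
\end{ex}

\vskip.2in
\noindent{\bf Review of the literature.}
The closest earlier work is \cite{cd} itself, where \eqref{lower} appears inside the proof. Flamich and Wells \cite[Appendix B]{fw} tighten the upper bound by running the same argument with a better truncation. Block and Shetty \cite{bs} obtain sharp sample sizes in terms of an integrated tail of $\rho$, using a variance bound for truncated density ratios. Beh, Flayac, Morio and Simatos \cite{bfms} show that $I_n(1)\to1$ in probability along a sequence of problems exactly when $\rho(Y)/n\to0$ in probability. Their proof rests on a limit theorem for triangular arrays and does not give the finite-sample bounds. Sanz-Alonso \cite{sa} derives necessary sample sizes of a different form from $f$-divergences.

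There is a parallel story in information theory. The soft covering lemma is commonly proved by separating typical from atypical terms and bounding a variance, as in Cuff \cite{cuff}. Covering problems have also been related to binary hypothesis testing; Wilde \cite{wilde} is a recent example in the quantum setting.

The tools used below are all old. Formula \eqref{key} is a version of the rule that a sum is size-biased by size-biasing one summand (see Goldstein and Rinott \cite{gr}). The same change of measure underlies the extended target distributions of Andrieu, Doucet and Holenstein \cite{adh}, and Liu, Cuff and Verd\'u \cite{lcv} apply it to random codebooks. Inequality \eqref{bessel} is Bessel's inequality for the projection of H\'ajek \cite{hajek}. Finally, the $L^1$ norm of a sum of independent symmetric variables is governed by the norm of $L^1+L^2$ (see Johnson and Schechtman \cite{js}). Truncation estimates that norm directly, whereas the proof of \eqref{upper} works in the dual space $L^\infty\cap L^2$. In particular, the slightly sharper form \eqref{upper} can also be extracted from the truncation argument with one more step. The contribution claimed here is the derivation of the whole theorem from \eqref{key}, which I have not seen elsewhere.

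\section{Proofs}\label{proofs}
\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a bounded measurable symmetric function of $X_1,\ldots,X_n$, and let $g(x)$ be its expected value when $X_1$ is set equal to $x$. By symmetry, the $n$ terms of $I_n(f)$ contribute equally to $\ee(G\,I_n(f))$, so
\begin{equation}\label{key}
\ee(G\,I_n(f))=\ee(G\,f(X_1)\rho(X_1))=\int fg\,d\nu\,.
\end{equation}

First take $G=S-\ee(S)$, where $S$ is the sign of $I_n(f)-I(f)$. The left side of \eqref{key} is then $\cov(S,I_n(f))=\ee|I_n(f)-I(f)|$. Clearly $|g|\le2$. The variables $g(X_i)=\ee(G\mid X_i)$ are independent and centered, so they are mutually orthogonal projections of $G$, and Bessel's inequality gives
\begin{equation}\label{bessel}
n\int g^2\,d\mu\le\ee(G^2)=\var(S)\le1\,.
\end{equation}
Apply Cauchy--Schwarz to \eqref{key}, and use $g^2\rho\le ag^2+4\rho1_{\{\rho>a\}}$:
\begin{equation}\label{cs}
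\bigl(\ee|I_n(f)-I(f)|\bigr)^2\le\|f\|^2\int g^2\rho\,d\mu\le\|f\|^2\Bigl(\frac an+4\,\nu(\rho>a)\Bigr)\,.
\end{equation}
This is \eqref{upper}.

Next take $f\equiv1$, and let $G=1/I_n(1)$ if $I_n(1)\ge c$ and $G=0$ otherwise. Then $g\le1/c$ everywhere. Since $I_n(1)\ge\rho(X_1)/n$, also $g\le n/a$ wherever $\rho>a$. So \eqref{key} reads
\[
\pp(I_n(1)\ge c)=\int g\,d\nu\le\frac na+\frac{\nu(\rho\le a)}{c}\,.
\]
This is \eqref{lower}. The theorem follows on putting $a=e^{L+t/2}$ in \eqref{upper}, and $a=e^{L-t/2}$, $c=1-\delta$ in \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{self}]
Put $r=2\|f\|\ep/(1-\ep)$ and $h=f-I(f)$, so that $I(h)=0$, $\|h\|\le\|f\|$ and $I_n(h)=I_n(1)(J_n(f)-I(f))$. If $|J_n(f)-I(f)|\ge r$, then $|I_n(h)|\ge rI_n(1)$, and hence
\[
\frac{|I_n(h)|}{r}+|I_n(1)-1|\ge1\,.
\]
By Theorem \ref{main}, the left side has expected value at most $\ep(1-\ep)/2+\ep^2\le\ep$. Markov's inequality gives the first claim. The second is argued as in \cite{cd}. With $a=e^{L-t/2}$, we have $J_n(f)=1$ unless some $\rho(X_i)$ exceeds $a$, and this has probability at most $n\mu(\rho>a)\le n/a=e^{-t/2}$.
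\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\alpha=1/(4n)$, and choose $a\ge0$ with $\mu(\rho>a)\le\alpha\le\mu(\rho\ge a)$. As $\mu$ has no atoms, there is a set $B$ with $\{\rho>a\}\subseteq B\subseteq\{\rho\ge a\}$ and $\mu(B)=\alpha$. Let $\psi:\mx\to[0,1]$ be any measurable function with $\int\psi\,d\mu\le\alpha$. Integrating $(1_B-\psi)(\rho-a)\ge0$ against $\mu$ gives the Neyman--Pearson inequality
\[
\int\psi\,d\nu\le\nu(B)\,.
\]
Taking $\psi$ to be an indicator, and then the constant $\alpha$, shows that $\pi_n=\nu(B)\ge\alpha>0$.

For the upper bound, let $g$ be the function in \eqref{bessel}. Then $\psi=g^2/4$ is admissible, so $\int g^2\,d\nu\le4\pi_n$, and the first inequality of \eqref{cs} applies.

For the lower bound, let $f=1_B/\sqrt{\pi_n}$, so that $\|f\|=1$ and $I(f)=\sqrt{\pi_n}$. With probability at least $1-n\alpha=3/4$ the sample misses $B$, and then $I_n(f)=0$. Since the error has mean zero,
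\[
\ee|I_n(f)-I(f)|=2\,\ee\max\{I(f)-I_n(f),0\}\ge\frac32\sqrt{\pi_n}\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{adh} C.~Andrieu, A.~Doucet and R.~Holenstein (2010). Particle Markov chain Monte Carlo methods. \emph{J. R. Stat. Soc. Ser. B} {\bf 72}, 269--342.

\bibitem{bfms} J.~Beh, E.~Flayac, J.~Morio and F.~Simatos (2026). Consistency considerations for rare-event importance sampling. arXiv:2611.10094.

\bibitem{bs} A.~Block and A.~Shetty (2026). Partition function estimation under bounded $f$-divergence. arXiv:2602.23535.

\bibitem{cd} S.~Chatterjee and P.~Diaconis (2018). The sample size required in importance sampling. \emph{Ann. Appl. Probab.} {\bf 28}, 1099--1135. arXiv:1511.01437.

\bibitem{cuff} P.~Cuff (2012). Distributed channel synthesis. arXiv:1208.4415.

\bibitem{fw} G.~Flamich and L.~Wells (2024). Some notes on the sample complexity of approximate channel simulation. arXiv:2405.04363.

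\bibitem{gr} L.~Goldstein and Y.~Rinott (1996). Multivariate normal approximations by Stein's method and size bias couplings. \emph{J. Appl. Probab.} {\bf 33}, 1--17.

\bibitem{hajek} J.~H\'ajek (1968). Asymptotic normality of simple linear rank statistics under alternatives. \emph{Ann. Math. Statist.} {\bf 39}, 325--346.

\bibitem{js} W.~B.~Johnson and G.~Schechtman (1989). Sums of independent random variables in rearrangement invariant function spaces. \emph{Ann. Probab.} {\bf 17}, 789--808.

\bibitem{lcv} J.~Liu, P.~Cuff and S.~Verd\'u (2015). $E_\gamma$-resolvability. arXiv:1511.07829.

\bibitem{sa} D.~Sanz-Alonso (2016). Importance sampling and necessary sample size: an information theory approach. arXiv:1608.08814.

\bibitem{wilde} M.~M.~Wilde (2026). Convex splitting by binary quantum hypothesis testing. arXiv:2611.25496.

\end{thebibliography}

\end{document}
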